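# The p-wave Threshold Law for Thermalization of Trapped Fermions: Two-Sided Bounds and an Exact Solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound from both sides the cross-dimensional thermalization of harmonically trapped fermions obeying the p-wave threshold law, starting from the linearized Boltzmann equation and assuming no form for the distribution. For a classical gas the bounds enclose the entire relaxation curve. In an axially symmetric trap they fix the half-life to ±3.2% and show that the mean relaxation time exceeds the standard value by at least 16%. For a deeply degenerate gas they fix the mean relaxation time to ±2.5%, or ±0.9% in a triaxial trap. For energy-independent scattering we obtain the degenerate relaxation time exactly.

---

Ultracold collision cross sections are often inferred from the time a trapped cloud takes to share energy among its axes [1]. DeMarco *et al.* [2] used this method to observe the p-wave threshold law in $^{40}$K. They found $\sigma_p\propto T^{2.0\pm0.3}$, converting rates to cross sections with a simulated number of collisions per thermalization, $\alpha_p=4.1$. The two-body physics has since been refined by spectroscopy [3] and collider experiments [4], and thermalization has been used to measure p-wave parameters in $^6$Li [5,6]. Every such thermalization measurement depends on the coefficient relating a relaxation time to a cross section. In this letter we determine that coefficient with proven error bounds, in both the classical and the degenerate regime.

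The standard theory keeps a single moment of the distribution [7–10]. It predicts exponential decay with $\alpha_p=25/6$, and it underlies the latest analyses of Pauli-blocked thermalization [11,12]. It is known to be inexact. Better trial functions lower the rate by about 7% for s-wave bosons [13], and fourth-order moments are needed to match simulations of Fermi-gas collective modes [14]. These refinements give one-sided or numerical estimates. For uniform systems, p-wave transport has been calculated [15], and there are exact Fermi-liquid solutions [16] and complementary variational bounds [17]. We build on these last two techniques. To our knowledge, neither two-sided bounds nor an exact solution have been given for thermalization in a trap.

We consider $N$ identical fermions of mass $m$ with

$$\frac{d\sigma}{d\Omega}=18V_p^2k^4\cos^2\chi,\qquad \sigma=24\pi V_p^2k^4 .$$

Here $V_p$ is the scattering volume, $\chi$ the scattering angle, and $g=2\hbar k/m$ the relative speed. A small deviation from the equilibrium distribution $f$ is written $f(1-f)\psi$. Inner products carry the weight $f(1-f)\,d^3r\,d^3p/(2\pi\hbar)^3$. The linearized collision operator $I$ has the quadratic form

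$$D(\psi)=\frac14\int\frac{d^3r\,d^3p_a\,d^3p_b}{(2\pi\hbar)^6}\,d\sigma\,g\,f_af_b(1-f_c)(1-f_d)\,(\psi_a+\psi_b-\psi_c-\psi_d)^2 .\tag{1}$$

We divide both by the total weight, so that $\langle1\rangle=1$.

When collisions are slow compared with the trap motion, $\psi$ is constant along orbits and obeys $\dot\psi=-L\psi$, with $L=\Pi I\Pi$ and $\Pi$ the orbit average [13]. We treat two geometries, distinguished by an index $\iota$. A *triaxial* trap ($\iota=0$) has three rationally independent frequencies. An *axial* trap ($\iota=1$) has $\omega_1=\omega_2$, as in Ref. [2], with $\omega_3/\omega_1$ irrational. The isotropic trap serves for comparison. Its average $\Pi_{\rm iso}$ runs over one common oscillator phase, so $\Pi=\Pi\,\Pi_{\rm iso}$ in both geometries.

Set $x_i=\omega_ir_i$ and $e_i=x_i^2+v_i^2$. Apart from conserved quantities, a small adiabatic change of the radial confinement excites $\phi=2e_3-e_1-e_2$. The anisotropy then decays as

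$$C(t)=\frac{\langle\phi,e^{-Lt}\phi\rangle}{\langle\phi^2\rangle}.$$

The one-moment theory replaces this by $e^{-\gamma t}$, where $\gamma=D(\phi)/\langle\phi^2\rangle$ is the initial rate. We characterize the true curve by its half-life $t_{1/2}$, its $1/e$ time $t_e$, and its mean relaxation time $\bar\tau=\int_0^\infty C\,dt$. We also define $k_BT_F=\hbar^2k_F^2/2m=\hbar(6N\omega_1\omega_2\omega_3)^{1/3}$.

Our results are Eqs. (2)–(6) and Table I. In the classical limit, with $\bar n$ the density-weighted density,

$$\gamma=\frac45\,\bar n\langle\sigma g\rangle=\frac{6}{5\pi}(k_F^3V_p)^2\,\frac{k_BT}{\hbar}.\tag{2}$$

This is the standard rate: it corresponds to $\alpha_p=25/6$ when $\sigma$ is averaged with weight $g^5$. For every $u=\gamma t>0$ we prove

$$e^{-u}\left[1+\frac{b^2u^2}{c(u)+(d-1)u}\right]\le C\le\frac{\bar s^2+e^{-(1+\bar s^2)u}}{1+\bar s^2},\qquad \frac1{c(u)}=\frac1u-\frac1{e^u-1},\tag{3}$$

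with the constants $b^2$, $d$ and $\bar s^2$ of Table I.

To leading order in $T/T_F$ we find

$$\gamma=\frac{24\pi}{25}(k_F^3V_p)^2\,\frac{k_BT}{\hbar}\,\frac{T}{T_F},\qquad R\!\left(\tfrac7{13}\right)\le\gamma\bar\tau\le\vartheta\,R\!\left(\tfrac7{13}\right),\tag{4}$$

where

$$R(\lambda)=\frac{1-\lambda}{3}\sum_{j=0}^\infty\frac{4j+3}{m_j(m_j-\lambda)},\qquad m_j=(j+1)(2j+1).\tag{5}$$

In the same limit, a balanced spin mixture with $d\sigma/d\Omega=a^2$ has, for any trap frequencies, exactly

$$\bar\tau=\frac{15\,R(3/5)}{16\pi}\,\frac{\hbar^3}{ma^2(k_BT)^2},\qquad R(3/5)\simeq1.0419 .\tag{6}$$

**Table I.** Constants and bounds for p-wave thermalization. Decimal bounds are rounded outward.

| | One moment | Triaxial | Axial |
|---|---|---|---|
| $b^2$ | | 17/196 | 29/196 |
| $d$ | | 526/357 | 216/203 |
| $\bar s^2$ | | 0.144 | 0.223 |
| $\vartheta$ | | 64/63 | 1.049 |
| Classical $\gamma t_{1/2}$ | 0.693 | 0.709–0.742 | 0.726–0.774 |
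| Classical $\gamma t_e$ | 1 | 1.03–1.13 | 1.06–1.22 |
| Classical $\gamma\bar\tau$ | 1 | ≥ 1.06 | ≥ 1.16 |
| Degenerate $\gamma\bar\tau$ | 1 | 1.047–1.065 | 1.047–1.100 |

Both regimes require the same orbit averages. Let $S=v^2$, $Q=2v_3^2-v_1^2-v_2^2$, $\varrho=\sum_ie_i$ and $\zeta=v+ix$. On an isotropic orbit $\zeta\to\zeta e^{i\theta}$, and averaging over $\theta$ gives

$$\Pi Q=\frac\phi2,\quad \Pi(SQ)=\frac{2\varrho\phi+Z}{8},\quad \Pi(S^2Q)=\frac{2\varrho^2\phi+Y\phi+2\varrho Z}{16},\quad \Pi S^2=\frac{2\varrho^2+Y}{8},\tag{7}$$

with $Y=|\zeta\cdot\zeta|^2$ and $Z=\mathrm{Re}[(2\zeta_3^2-\zeta_1^2-\zeta_2^2)\,\overline{\zeta\cdot\zeta}\,]$. Averaging also over relative phases preserves Eq. (7), with

$$Y=\sum_ie_i^2+2\iota J,\qquad Z=2e_3^2-e_1^2-e_2^2-2\iota J,\qquad J=\mathrm{Re}\,\zeta_1^2\bar\zeta_2^{\,2}.$$

We begin with the classical gas, measuring $x$ and $v$ in units of $\sqrt{k_BT/m}$. Write the colliding velocities as $(G\pm w)/\sqrt2$, and let $F_l$ be the part of $F=\psi_a+\psi_b$ with angular momentum $l$ in $\hat w$. Only even $l$ occur. The mean of $P_l(\cos\chi)$ with weight $\cos^2\chi$ is $2/5$ for $l=2$ and zero for $l\ge4$. Hence

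$$D(\psi)=\frac{\bar n}{2}\,\mathbb E\Big[\sigma g\Big(\tfrac35F_2^2+\sum_{l\ge4}F_l^2\Big)\Big],\qquad \sigma g\propto|w|^5 .\tag{8}$$

In this average the components of $G$ and $w$ are standard Gaussians. Those of $x$ have variance $1/2$, because collisions sample the squared density. For $\psi=\phi$ we have $F_2=Q(w)$, with angular mean square $\frac45|w|^4$. Equation (2) follows from $\langle\phi^2\rangle=24$ and $\mathbb E|w|^9/\mathbb E|w|^5=80$.

To go beyond the initial slope we use the Hermite, or Bargmann, representation [18]. Let $:\!P\!:$ denote $P$ with each power of a coordinate replaced by the monic Hermite polynomial of that degree. This operation commutes with orthogonal changes of variables, and therefore with $\Pi$. Distinct monomials become orthogonal, with $\|{:}x_i^n{:}\|^2=n!$ and $\|{:}\zeta_i^n\bar\zeta_i^{n'}{:}\|^2=2^{n+n'}n!\,n'!$. Any $h$ equals $:\!\hat h\!:$, where

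$$\hat h(\xi,\eta)=\big\langle h\,e^{\xi\cdot x+\eta\cdot v-(\xi^2+\eta^2)/2}\big\rangle .$$

For $h=I\phi$, the bilinear form of Eq. (8) makes $\hat h$ proportional to $e^{-\xi^2/4}$ times the mean of $|w|^5Q(w)$ in a Gaussian centered at $\eta/\sqrt2$. That mean is a confluent hypergeometric function, and

$$I\phi=2\gamma:Q\,e^{-x^2/4}\,{}_1F_1\!\left(-\tfrac52;\tfrac72;-\tfrac{v^2}{4}\right):\;=2\gamma:Q\left[1-\frac{\varrho-\frac{12}7S}{4}+\frac{\varrho^2-\frac{24}7\varrho S+\frac83S^2}{32}-\cdots\right]: .\tag{9}$$

Applying Eq. (7) gives

$$\frac{L\phi}{\gamma}=\;:\phi+\frac{3Z-\varrho\phi}{28}+\frac{7Y\phi-4\varrho Z-\varrho^2\phi}{672}+\cdots:\, .\tag{10}$$

Terms of different degree are orthogonal. The function $r={:}3Z-\varrho\phi{:}$ has $\|r\|^2=1632+1152\iota$. Relative to $\|\phi\|^2$, the quartic and sextic terms of Eq. (10) have squared norms

$$b^2=\frac{17+12\iota}{196}\qquad\text{and}\qquad\frac{2+\iota}{56}.\tag{11}$$

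We need an upper bound on the full sum of these squared norms, $s^2=\|L\phi/\gamma-\phi\|^2/\|\phi\|^2$. In each degree the isotropic trap has the largest norm, and there the series can be summed. By rotational symmetry we may replace $Q$ with $v_1v_2$. Consider

$$h_t={:}\,v_1v_2\,e^{-\sqrt z\,(x^2+tv^2)/2}\,{:}\,,$$

where $z$ marks the degree and finally equals $1/4$. In one phase plane, with $y=(x_i,v_i)$, the overlap of $:\!e^{-y\cdot Ay/2}\!:$ and $:\!e^{-y\cdot By/2}\!:$ is $\det(1-BA)^{-1/2}$. Linear prefactors $p\cdot y$ and $q\cdot y$ multiply it by $p\cdot(1-BA)^{-1}q$. The overlap of $h_t$ with $h_{t'}$ advanced by a phase $\theta$ is therefore

$$(1-z)^{-3/2}\cos^2\theta\left[1-ztt'+\frac{z}{1-z}(1-t)(1-t')\sin^2\theta\right]^{-7/2}.\tag{12}$$

The ${}_1F_1$ in Eq. (9) is the finite-part average of $e^{-tv^2/4}$ over $0\le t\le1$ with weight $t^{-7/2}(1-t)^5$. This average sends $t^i(1-t)^j$ to $(-\frac52)_i(6)_j/(\frac72)_{i+j}$, where $(a)_j$ is the rising factorial. For $z\le1/4$, the expansion of Eq. (12) in $\sin^2\theta$ converges uniformly on a complex neighborhood of the unit square, so it may be averaged term by term. The phase average of $2\cos^2\theta\sin^{2j}\theta$ is $(\frac12)_j/(j+1)!$. We obtain $1+s_{\rm iso}^2=\mathcal G(1/4)$, where

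$$\mathcal G(z)=(1-z)^{-3/2}\sum_{j\ge0}\frac{(\frac12)_j(6)_j^2}{j!\,(j+1)!\,(\frac72)_j}\left(\frac{-z}{1-z}\right)^{j}{}_2F_1\!\left(-\tfrac52,-\tfrac52;\tfrac72+j;z\right)=1+\tfrac57z+2z^2+\cdots .\tag{13}$$

At $z=1/4$ the terms of the sum alternate and decrease in magnitude. Indeed, the ${}_2F_1$ decreases with $j$, and the other factors have ratio $(2j+1)(j+6)^2/[3(j+1)(j+2)(2j+7)]<1$. The magnitudes for $j=0,\dots,14$ are

1.47444, 1.17003, 1.00832, 0.78527, 0.55521, 0.36223, 0.22123, 0.12792, 0.07065, 0.03753, 0.01928, 0.00962, 0.00468, 0.00223, 0.00104.

The sum is thus below $0.8602$, and $s^2_{\rm iso}<0.325$. Degrees four and six supply $\frac5{28}+\frac18$ of this, so all higher degrees together supply less than $0.02143$. Adding this remainder to Eq. (11) proves $s^2<\bar s^2$ in both geometries.

The last constant needed is $d=D(r)/(\gamma\|r\|^2)$. For $\psi=r$, dropping terms independent of $\hat w$,

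$$\begin{aligned}F={:}\;&x_3^2(8w_3^2-w_1^2-w_2^2)+G_3^2\left(12w_3^2-\tfrac12w_1^2-\tfrac12w_2^2\right)\\&+\Big[x_1^2\big(-4w_1^2+(2+6\iota)w_2^2-w_3^2\big)+G_1^2\big(-6w_1^2+(1-3\iota)w_2^2-\tfrac12w_3^2\big)\\&\qquad-2G_1G_3w_1w_3+(1\leftrightarrow2)\Big]\\&+\big[(4-12\iota)G_1G_2-24\iota\,x_1x_2\big]w_1w_2+\tfrac12U(w)\;{:}\,,\end{aligned}$$

where

$$\begin{aligned}U&=4w_3^4-2w_1^4-2w_2^4-w_3^2(w_1^2+w_2^2)+(2-6\iota)w_1^2w_2^2\\&=U_4+\tfrac{11+2\iota}{7}\,w^2Q(w)-\tfrac{2\iota}5\,|w|^4 .\end{aligned}$$

The harmonic part $U_4$ has squared norm $1296/7$ for $\iota=0$ and $1728/35$ for $\iota=1$.

Choose units of $D$ in which a traceless quadratic form $w\cdot Mw$ contributes $\mathrm{tr}\,M^2$, so that $D(\phi)=6$. In Eq. (8), $:\!x_i^2\!:$ has mean $-1/2$ and variance $1/2$. The variances of $x_1x_2$, $:\!G_i^2\!:$ and $G_iG_j$ ($i\ne j$) are $1/4$, $2$ and $1$. These fluctuating terms are uncorrelated and give the first two columns of Table II. The remaining $l=2$ term is

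$$Q(w)\left[\iota-\tfrac32+\tfrac{11+2\iota}{14}(w^2-7)\right],$$

and under the weight $|w|^9$ the variable $w^2$ has mean 12 and variance 24. Finally, $U_4/2$ contributes $\frac18\cdot\frac83\cdot\frac53\,\|U_4\|^2$. The last two factors are the radial and angular weights of $l=4$ relative to $l=2$. The totals give the values of $d$ in Table I.

**Table II.** Contributions to $D(r)$, in units where $D(\phi)=6$.

| | $x$ fluctuations | $G$ fluctuations | Remaining $l=2$ | $l=4$ | Total |
|---|---|---|---|---|---|
| Triaxial | 45 | 329 | 870/7 | 720/7 | 4208/7 |
| Axial | 177 | 309 | 1590/7 | 192/7 | 5184/7 |

Equation (3) now follows from the spectral theorem. We have $C=\int e^{-\lambda u}d\mu(\lambda)$, where $\mu$ is a probability measure on $\lambda\ge0$ with mean 1 and variance $s^2$. For the upper bound we use a standard moment argument [19]. The quadratic that meets $e^{-\lambda u}$ at $0$ and is tangent to it at $1+s^2$ lies above it on $\lambda\ge0$, since the third derivative of the exponential is negative. Its integral is $1-[1-e^{-(1+s^2)u}]/(1+s^2)$. This increases with $s^2$, so $s^2$ may be replaced by $\bar s^2$.

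For the lower bound, write

$$e^{-y}=1-y+\frac{y^2}{y+H(y)},\qquad \frac1{H(y)}=\frac1{1-e^{-y}}-\frac1y .$$

The denominator $y+H$ is positive. Also $H$ decreases, because $(1/H)'=y^{-2}-[2\sinh(y/2)]^{-2}>0$. With $y=(\lambda-1)u\ge-u$ we thus have $H(y)\le H(-u)=c(u)$. Setting $\delta=(L/\gamma-1)\phi/\|\phi\|$ gives

$$e^uC\ge1+u^2\big\langle\delta,[c+u(L/\gamma-1)]^{-1}\delta\big\rangle\ge1+\frac{u^2b^2}{c+u(d-1)} .$$

The last step is the Cauchy–Schwarz inequality with $\langle r,\delta\rangle=b\|r\|$. This proves Eq. (3). Since $C$ is decreasing, substitution verifies the intervals for $t_{1/2}$ and $t_e$ in Table I. Moreover, $\bar\tau\|\phi\|^2=\sup_\psi\langle\phi,\psi\rangle^2/D(\psi)$ over orbit-invariant $\psi$. Restricting to the span of $\phi$ and $r$ gives $\gamma\bar\tau\ge(1-b^2/d)^{-1}$, which is $6048/5207>1.16$ in the axial trap.

We turn to the degenerate gas, using the usual leading-order reduction of Eq. (1) to the Fermi surface [20]. Rescale $x$ and $v$ so that this surface is the unit sphere $\varrho=1$ in phase space, and let $\epsilon$ be the energy above it in units of $k_BT$. For a pair with total momentum $P$,

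$$g\,d^3p_a\,d^3p_b\,d\Omega=4m^2\,dP\,d\Omega_P\,d\varphi\,d\varphi'\,dE_a\,dE_b\,dE_c ,$$

where $\varphi$ and $\varphi'$ are the azimuths of the relative momenta about $P$. On the local Fermi surface, $P/2p_F$ is uniform on $[0,1]$ and $\chi=\varphi-\varphi'$ is uniform. The relative momentum satisfies $k^2=k_F^2S\beta$, with $\beta=1-(P/2p_F)^2$. On functions even in $\epsilon$, the energy integrals give

$$L=\Gamma\,[\mathcal N\otimes\nu-(\mathcal N-\mathcal A)\otimes K],\qquad \Gamma=\frac{4m(k_BT)^2}{\pi\hbar^3}\,\overline{\frac{d\sigma}{d\Omega}},\tag{14}$$

$$\nu=\frac{\pi^2+\epsilon^2}{2},\qquad K(\epsilon,\epsilon')=\frac{\epsilon-\epsilon'}{2\sinh\frac{\epsilon-\epsilon'}2}\,\frac{\cosh(\epsilon/2)}{\cosh(\epsilon'/2)} .$$

The bar is the average over $P$ and $\chi$ at the trap center, equal to $\frac{24}5V_p^2k_F^4$ for p waves. The operators on the sphere are

$$\mathcal N=\Pi W\Pi,\qquad \mathcal A=\Pi W\sum_l\kappa_l\,\mathsf P_l\,\Pi .$$

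Here $\mathsf P_l$ projects on angular momentum $l$ in $\hat v$. The weight is $W=S^2$ for p waves and $W=1$ for energy-independent scattering. The coefficients

$$\kappa_l=\Big\langle1+P_l(1-2\beta)-P_l\big(1-2\beta\sin^2\tfrac\chi2\big)-P_l\big(1-2\beta\cos^2\tfrac\chi2\big)\Big\rangle_\sigma\ge0$$

are averages over $P$ and $\chi$ weighted by the cross section. In particular $\kappa_2=3\langle\beta^2\sin^2\chi\rangle_\sigma$, which is $4/5$ for s waves.

For p waves, the averages $\langle\beta^j(1-2\sin^{2j}\frac\chi2)\rangle_\sigma$ for $j=1,\dots,6$ are $0,\frac2{21},\frac{10}{77},\frac{150}{1001},\frac{70}{429},\frac{74}{429}$. The expansion $P_l(1-2y)=\sum_j\binom lj\binom{l+j}j(-y)^j$ then yields

$$\kappa_2=\tfrac47,\qquad\kappa_4=\tfrac{80}{91},\qquad\kappa_6=\tfrac{12}{13}.\tag{15}$$

The energy dependence separates as in the uniform gas [16]. Divide the eigenfunction in $\nu\Psi=m_jK\Psi$ by $\cosh(\epsilon/2)$ and Fourier transform, with $y/\pi$ conjugate to $\epsilon$. The result is $q''+(2m_j\,\mathrm{sech}^2y-1)q=0$. Its complete set of even solutions is $q=P^1_{2j+1}(\tanh y)$, with $m_j$ as in Eq. (5). The Legendre normalization integrals give

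$$\frac{\langle\nu\rangle\langle1,\Psi_j\rangle^2}{\langle\Psi_j,\nu\Psi_j\rangle}=\frac{4j+3}{3m_j^2},\qquad \langle\nu\rangle=\frac{2\pi^2}3 .$$

Writing $\langle\cdot\rangle_\phi$ for an expectation value in the normalized state $\phi$, we therefore have

$$\gamma=\frac{2\pi^2}{3}\Gamma\langle\mathcal A\rangle_\phi,\qquad \bar\tau=\frac{3}{2\pi^2\Gamma}\sum_{j\ge0}\frac{4j+3}{3m_j^2}\left\langle\Big[\big(1-\tfrac1{m_j}\big)\mathcal N+\tfrac1{m_j}\mathcal A\Big]^{-1}\right\rangle_\phi .\tag{16}$$

For $W=1$ we have $\mathcal N=1$, and Eq. (7) gives $\mathcal A\phi=\kappa_2\Pi Q=\frac12\kappa_2\phi$. Thus $\phi$ is an exact eigenfunction of both operators, although the cloud is inhomogeneous, and

$$\gamma\bar\tau=R(1-\kappa_2/2).\tag{17}$$

For s waves this is Eq. (6). As a check on the normalization, $2\gamma$ reproduces Vichi's low-temperature quadrupole rate [9]. Equation (17) also solves the energy-independent $\cos^2\chi$ model used for dipolar molecules in Ref. [12]. There $\kappa_2=2/5$ and $\gamma\bar\tau=R(4/5)\simeq1.022$.

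For the p-wave threshold law, $\phi$ is no longer an eigenfunction. On the sphere, $S$ and $X=x^2=1-S$ have the beta distribution with both parameters $3/2$. Hence $\langle S^2\rangle=\frac5{16}$, $\langle S^4\rangle=\frac{21}{128}$ and $\langle X^2S^2\rangle=\frac5{128}$, so that

$$\langle\mathcal N\rangle_\phi=\frac{\langle S^4+X^2S^2\rangle}{2\langle S^2\rangle}=\frac{13}{40},\qquad\langle\mathcal A\rangle_\phi=\frac{\kappa_2\langle S^4\rangle}{2\langle S^2\rangle}=\frac3{20}.$$

This gives $\gamma$ in Eq. (4). The inequality $\langle B^{-1}\rangle\ge1/\langle B\rangle$, applied to each term of Eq. (16), gives the lower bound $R(7/13)\simeq1.0479$.

For the upper bound it suffices to prove

$$\langle\mathcal N\rangle_\phi\langle\mathcal N^{-1}\rangle_\phi\le\vartheta,\qquad\langle\mathcal A\rangle_\phi\langle\mathcal A^{-1}\rangle_\phi\le\vartheta .\tag{18}$$

Each operator then dominates $1/\vartheta$ times its expectation value times the projector on $\phi$. So does every positive combination of the two, and each term of Eq. (16) is at most $\vartheta$ times its lower bound.

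By Eq. (7), $\mathcal N$ is multiplication by $(2+Y)/8$. This lies in $[\frac14,\frac38]$, and in $[\frac7{24},\frac38]$ for a triaxial trap. For a variable in $[p,q]$, the Kantorovich inequality bounds the product of its mean and its mean reciprocal by $(p+q)^2/4pq$. The resulting values, $25/24$ and $64/63$, prove the first inequality of Eq. (18).

For the second, suppose that $\Pi h=\phi$ and that $h$ contains only $l=2,4,6$ in $\hat v$. Then $\langle\phi,\psi\rangle=\langle h,\psi\rangle$ for every orbit-invariant $\psi$, and the Cauchy–Schwarz inequality gives

$$\langle\phi,\mathcal A^{-1}\phi\rangle\le\sum_l\frac1{\kappa_l}\left\langle\frac{(\mathsf P_lh)^2}{S^2}\right\rangle .\tag{19}$$

In a triaxial trap, Eq. (7) and $\Pi v_i^6=\frac5{16}e_i^3$ show that we may take

$$h=\tfrac{16}3\Big[S^2Q-\tfrac25\sum_ic_iv_i^6\Big]=\tfrac{16}3S^3\sum_ic_i\Big[\tfrac{10}{21}P_2-\tfrac{48}{385}P_4-\tfrac{32}{1155}P_6\Big](\hat v_i),$$

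with $(c_i)=(-1,-1,2)$. The angular mean square of $\sum_ic_iP_l(\hat v_i)$ is $6[1-P_l(0)]/(2l+1)$. Equations (15) and (19) give

$$\langle\mathcal A\rangle_\phi\langle\mathcal A^{-1}\rangle_\phi\le1+\tfrac4{363}<\tfrac{64}{63}.$$

For the axial trap we construct an $h$ with $\Pi_{\rm iso}h=\phi$. Let braces denote the symmetric traceless part of a tensor, and let $\upsilon=x\cdot v$. Define $\boldsymbol\Phi=\{xx\}+\{vv\}$ and $\mathbf Z=\mathrm{Re}[\{\zeta\zeta\}\overline{\zeta\cdot\zeta}\,]$, whose 33 components are $\phi/3$ and $Z/3$. The tensors

$$\begin{aligned}\mathbf H_2&=\upsilon\{xv\}-\tfrac13S\{xx\}-\tfrac13X\{vv\},\\ \mathbf H_4&=\upsilon^2\{vv\}-\tfrac47S\upsilon\{xv\}-\tfrac17XS\{vv\}+\tfrac2{35}S^2\{xx\}\end{aligned}$$

are harmonic in $v$, of degrees 2 and 4. As in Eq. (7), the map $16\Pi_{\rm iso}$ acts by

$$\begin{gathered}S^2\{vv\}\mapsto(2+Y)\boldsymbol\Phi+2\mathbf Z,\qquad S^2\{xx\}\mapsto(2+Y)\boldsymbol\Phi-2\mathbf Z,\\ S\upsilon\{xv\}\mapsto\mathbf Z,\qquad\upsilon^2\{vv\}\mapsto Y\boldsymbol\Phi,\qquad XS\{vv\}\mapsto(2-Y)\boldsymbol\Phi .\end{gathered}$$

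It follows that

$$\mathbf h=\tfrac{80}{21}\left[S^2\{vv\}-\tfrac{54}{35}S\,\mathbf H_2-\tfrac56\mathbf H_4\right]$$

has $\Pi_{\rm iso}\mathbf h=\boldsymbol\Phi$, and we take $h=3\mathbf h_{33}$. By rotational symmetry, Eq. (19) may be evaluated with full tensor norms. The first two terms of $\mathbf h$ are orthogonal because $\mathbf H_2$ is also harmonic in $x$. The angular mean squares of $\{vv\}$, $\mathbf H_2$ and $\mathbf H_4$ are $\frac23S^2$, $\frac7{135}X^2S^2$ and $\frac{16}{525}X^2S^4$, while $\langle|\boldsymbol\Phi|^2\rangle=\frac5{12}$. Therefore

$$\langle\mathcal A\rangle_\phi\langle\mathcal A^{-1}\rangle_\phi\le1+\tfrac{54}{1225}+\tfrac{13}{2646}<1.049,$$

which completes the proof of Eq. (4).

These results concern small anisotropies, harmonic confinement, slow collisions and the pure threshold cross section. For $^{40}$K the last condition requires temperatures far below the shape resonance near 280 μK [2]. We have not bounded the classical $\bar\tau$ from above or treated the crossover at $T\sim T_F$. We also offer no new value of the $^{40}$K triplet scattering length, which spectroscopy fixes at $169.67(24)\,a_0$ [3].

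One application is the calibration of cross-section measurements. In an axial trap, the collision number defined by the $1/e$ time lies between 4.4 and 5.1, which excludes both 4.1 and $25/6$. A fitted exponential time constant depends on the fitting window, since $s^2\ge b^2>0$ makes the decay nonexponential. The choice of thermal average matters still more. Reference [6] uses $1/\tau=\bar n\langle\sigma g\rangle/\alpha$ with $\alpha=64/15$, whereas for that average Eq. (2) and Table I require $1.28<\alpha<1.42$ for the $1/e$ time of a classical gas in a triaxial trap. The half-life needs no exponential fit. With Table I it determines $|V_p|^{1/3}$ to better than ±0.6% within the model in either geometry, and Eq. (4) extends the calibration to a deeply degenerate gas.

---

[1] C. R. Monroe *et al.*, Phys. Rev. Lett. **70**, 414 (1993).

[2] B. DeMarco, J. L. Bohn, J. P. Burke, Jr., M. Holland, and D. S. Jin, Phys. Rev. Lett. **82**, 4208 (1999).

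[3] S. Falke *et al.*, arXiv:0804.2949.

[4] R. Thomas *et al.*, arXiv:1607.03921.

[5] T. Nakasuji, J. Yoshida, and T. Mukaiyama, arXiv:1307.4493.

[6] F. Ç. Top, Y. Margalit, and W. Ketterle, arXiv:2009.05913. We refer to the preprint.

[7] M. Anderlini and D. Guéry-Odelin, arXiv:cond-mat/0507681.

[8] J. L. Bohn and D. S. Jin, arXiv:1312.2893.

[9] L. Vichi, arXiv:cond-mat/0006305, Eqs. (15) and (16).

[10] P. Massignan, G. M. Bruun, and H. Smith, arXiv:cond-mat/0409660.

[11] J. Lin *et al.*, arXiv:2606.14135.

[12] K. B. Xu, J. L. Bohn, and R. R. W. Wang, arXiv:2610.22639.

[13] G. M. Kavoulakis, C. J. Pethick, and H. Smith, arXiv:cond-mat/9910081.

[14] T. Lepers *et al.*, arXiv:1004.5241.

[15] J. Maki and T. Enss, arXiv:2211.06314.

[16] G. A. Brooker and J. Sykes, Phys. Rev. Lett. **21**, 279 (1968); H. Højgaard Jensen, H. Smith, and J. W. Wilkins, Phys. Lett. A **27**, 532 (1968). The series in Eq. (5) is theirs, obtained for the viscosity of a uniform Fermi liquid.

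[17] H. Højgaard Jensen, H. Smith, and J. W. Wilkins, Phys. Rev. **185**, 323 (1969).

[18] V. Bargmann, Commun. Pure Appl. Math. **14**, 187 (1961).

[19] G. Bennett, J. Am. Stat. Assoc. **57**, 33 (1962).

[20] A. A. Abrikosov and I. M. Khalatnikov, Rep. Prog. Phys. **22**, 329 (1959).
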